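# Exponential dephasing in coherently split quasicondensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study analytically two coherently split one-dimensional quasicondensates in the integrable classical-field model at low temperature. Their coherence is commonly held to decay as $\exp[-(t/t_0)^{2/3}]$, with $t_0\sim m\lambda_T^2/\hbar$, where $\lambda_T$ is the thermal phase-correlation length. We show that conservation laws exclude this law at long times. Using equilibrium generalized hydrodynamics, we find instead an exponential decay on the time scale $(m/\hbar)\,\xi^{1/3}\lambda_T^{5/3}$, where $\xi$ is the healing length. The rate retains a singular memory of the splitting: it vanishes as the square root of the initial temperature ratio of the antisymmetric and symmetric modes. We also derive the mode temperatures and the phase correlation function during the dephasing.

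## I. Introduction

A quasicondensate split along its axis gives two almost identical copies of one many-body state. Their interference shows how fast a small initial difference destroys mutual coherence in an isolated system. In one dimension the dynamics is close to integrable, so this loss cannot be attributed to chaos.

We consider two uncoupled classical fields obeying the Gross-Pitaevskii equation
$$
i\hbar\,\partial_t\psi_j=-\frac{\hbar^2}{2m}\partial_z^2\psi_j+g|\psi_j|^2\psi_j ,\qquad j=1,2, \tag{1}
$$
on a ring of length $L$. Each has mean density $n$, sound speed $c=\sqrt{gn/m}$, healing length $\xi=\hbar/(mc)$ and phase-correlation length $\lambda_T=2\hbar^2n/(mk_BT)\gg\xi$.

Let $\theta(z,t)$ be the relative phase with the overall phase, taken to be its spatial mean, subtracted. The coherence factor is
$$
\Psi(t)=\langle\cos\theta\rangle\simeq\exp\left(-\tfrac12\langle\theta^2\rangle\right). \tag{2}
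$$

The experiment of Ref. [1] was fitted by a subexponential decay. Stimming, Mauser, Schmiedmayer and Mazets [2] simulated Eq. (1) with the symmetric and antisymmetric modes initially at temperatures $T_+$ and $T_-=\eta T_+$. They concluded that
$$
\Psi(t)\approx\exp[-(t/t_0)^{2/3}],\qquad t_0\propto m\lambda_T^2/\hbar , \tag{3}
$$
with an exponent insensitive to $\eta$.

Here we treat the same model analytically for $\xi/\lambda_T\to0$, taking $L\to\infty$ at fixed $t$ in the ratio $\Psi(t)/\Psi(0)$. For every $0<\eta<1$, Eq. (3) is replaced at long times by
$$
\frac{\Psi(t)}{\Psi(0)}\simeq e^{-\Gamma t},\qquad 
\Gamma=\frac{R(\eta)}{2^{10/3}}\,\frac{\hbar}{m\,\xi^{1/3}\lambda_T^{5/3}} . \tag{4}
$$
We express $R(\eta)$ through static quantities and bound it from both sides by Airy-function integrals. For nearly identical condensates we find
$$
R(\eta)\simeq 8\mathcal A\sqrt{\eta/\pi},\qquad \eta\to0, \tag{5}
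$$
where $\mathcal A$ is the pure number defined in Eq. (32).

These are physical derivations, not mathematical theorems. All of them use the standard low-temperature reduction of Eq. (1) to the Korteweg-de Vries (KdV) equation. The exclusion of the exponent $2/3$ for the phase variance needs no hydrodynamic assumption. Equations (4) and (5) also assume linearized Euler hydrodynamics for a *single* condensate in *equilibrium*, as stated in Sec. III B.

## II. Theoretical approaches

In the harmonic theory, dephasing comes from the relative number fluctuations created by the splitting [3]. This accounts for the prethermalization seen in experiments [4]. The two-temperature state of Ref. [2] is stationary under harmonic evolution, so there the decay of Eq. (2) is entirely nonlinear.

Burkov, Lukin and Demler [5] and Mazets and Schmiedmayer [6] obtained the exponent $2/3$ from a mode relaxation rate proportional to $|k|^{3/2}$, the form of Andreev's phonon damping. The kinetic theory of Huber *et al.* [7] gives the same power. It is also the Kardar-Parisi-Zhang scaling of the sound peak, which requires broken integrability [8]. A recent experiment measured $|k|^{3/2}$ damping of individual modes [9]. It cites Eq. (3) as earlier evidence for that law and leaves the relation to generalized hydrodynamics open.

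Generalized hydrodynamics [10] describes integrable systems through ballistically moving quasiparticles. It has been developed for KdV soliton gases [11], for the Toda lattice [12] and for the nonlinear Schrödinger equation [13]. For the Toda lattice its equilibrium fluctuation theory has been proved [14]. That theory concerns one system. Dephasing is a property of two correlated systems, and it requires a further ingredient: the covariance of their conserved spectra. This covariance and its consequences are the new part of the present work.

Our tools have precedents. Comparing a functional on two correlated Gaussian samples through its Hermite expansion is standard in the theory of noise sensitivity [15]. Section IV A adapts Mazur's idea of bounding dynamics by conserved quantities [16]. The cusp found in Sec. IV C is related to the parametric number variance of energy levels [17] and to phase slips of oscillators driven by common noise [18].

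## III. Analytical model

### A. Initial conditions and scaling

Write the velocity of one condensate as $(\hbar/m)\partial_z\phi=r_R+r_L$ and its density fluctuation as $c\,\delta n/n=r_R-r_L$. For weak, long waves the two directions decouple [19]:
$$
\partial_tr_R+\left(c+\tfrac32r_R\right)\partial_zr_R-\frac{c\xi^2}{8}\partial_z^3r_R=0 , \tag{6}
$$
and $r_L$ obeys the mirror equation. The harmonic energy is $mn\int(r_R^2+r_L^2)\,dz$. In a thermal state $r_R$ and $r_L$ are therefore independent white noises of strength $k_BT/(2mn)=c^2\xi^2/\lambda_T$.

We introduce
$$
\ell=\left(\frac{\xi^2\lambda_T}{2}\right)^{1/3},\quad t_*=\frac{4\lambda_T}{c},\quad x=\frac{ct-z}{\ell},\quad \tau=\frac t{t_*},\quad r_R=\frac{c\xi^2}{2\ell^2}\,q . \tag{7}
$$
Equation (6) becomes
$$
q_\tau=-q_{xxx}+6qq_x,\qquad \langle q(x)q(x')\rangle=2\delta(x-x'). \tag{8}
$$
The reduction is controlled by $\xi/\ell=(2\xi/\lambda_T)^{1/3}\ll1$. White noise is invariant under this flow, both on the ring and on the line [20].

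In the two-temperature state, each condensate separately is in equilibrium at $T=(T_++T_-)/2$. The two are correlated initially:
$$
\langle q_1(x)q_2(x')\rangle=2\rho\,\delta(x-x'),\qquad 
\rho=\frac{1-\eta}{1+\eta},\qquad \epsilon\equiv1-\rho . \tag{9}
$$

Let $h$ be the antiderivative of $q$ with zero spatial mean. The right movers contribute $-(\xi/2\ell)h$ to the phase, and $(\xi/2\ell)^2=\ell/(2\lambda_T)$. Adding the two directions in Eq. (2) gives
$$
\ln\frac{\Psi(t)}{\Psi(0)}=-\frac{\ell}{2\lambda_T}\,W(\tau),\qquad 
W(\tau)=\langle(h_1-h_2)^2\rangle_\tau-\langle(h_1-h_2)^2\rangle_0 . \tag{10}
$$
The function $W$ has no parameter other than $\rho$. Equation (3), including the scaling of $t_0$, is equivalent to $W\propto\tau^{2/3}$. Since $\ell\ll\lambda_T$, the coherence decays at $\tau\gg1$, so only the large-$\tau$ behavior of $W$ matters.

Until Sec. IV D, lengths and wave numbers are measured in the units of Eq. (7).

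### B. Spectral method

This subsection concerns one condensate and specializes known methods to white noise.

The flow (8) preserves the spectrum of $H=-\partial_x^2+q$. For white noise the eigenfunctions $f_j$ of $H$ are exponentially localized [21]. For ${\rm Im}\,\zeta>0$, let $\chi$ be the solution of $H\chi=\zeta\chi$ that decays as $x\to-\infty$, and put $u=\partial_x\ln\chi$. The Lax equation $\chi_\tau=(4\zeta+2q)\chi_x-q_x\chi$ gives
$$
u_x=q-\zeta-u^2,\qquad u_\tau=J_x,\qquad J=(4\zeta+2q)u-q_x . \tag{11}
$$

The mean of $u$ is known exactly [21]. With $w={\rm Bi}+i\,{\rm Ai}$,
$$
\Omega(\zeta)\equiv\langle u\rangle=\frac{w'(-\zeta)}{w(-\zeta)},\qquad 
\Omega(E+i0)=\gamma(E)-i\pi N(E). \tag{12}
$$
Here $\gamma$ is the Lyapunov exponent, and $N=[\pi|w(-E)|]^{-2}$ is the number of levels below $E$ per unit length. The Airy equation implies $\Omega'=\zeta+\Omega^2$, that is,
$$
N'=2\gamma N,\qquad \gamma'=E+\gamma^2-\pi^2N^2 . \tag{13}
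$$
The first of Eqs. (11), with the symmetric rule for white noise, gives $\langle qu\rangle=1$. Hence
$$
\langle J\rangle=4\zeta\Omega+2 . \tag{14}
$$

**Hydrodynamic equations.** In a locally stationary state, the envelope of $\chi$ grows as $\exp(\gamma x+{\rm Re}\langle J\rangle\,\tau)$. An eigenfunction keeps its norm, so its center moves along a line on which this exponent is constant. Its velocity $v(E)$ thus obeys ${\rm Re}\langle J\rangle=-v\gamma$. The eigenvalues are carried with the same velocity. This gives two conservation laws, the kinetic equations of a soliton gas [11]:
$$
\partial_\tau\gamma+\partial_x(v\gamma)=0,\qquad \partial_\tau N'+\partial_x(vN')=0 . \tag{15}
$$
In equilibrium, Eq. (14) yields
$$
v(E)=-4E-2/\gamma(E). \tag{16}
$$
As a check, the imaginary part of Eq. (14) gives the level flux $vN'=-(4EN)'$, which agrees with Eq. (16) by Eq. (13).

The function $|w(y)|^2=\pi^{-3/2}\int_0^\infty s^{-1/2}e^{ys-s^3/12}\,ds$ is increasing and logarithmically convex. Hence $\gamma(E)$ is positive and decreasing, and $v$ decreases strictly from $+\infty$ to $-\infty$.

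Linearizing Eqs. (15) and eliminating $\delta v$, we find the normal modes
$$
b(E,x)=4\left(N'\delta\gamma-\gamma\,\delta N'\right),\qquad (\partial_\tau+v\,\partial_x)\,b=0 . \tag{17}
$$
An integration by parts gives their cumulative form:
$$
B(E)\equiv\int_{-\infty}^Eb\,dE'=-4\gamma\,\delta N(E)-\frac4\pi\,{\rm Im}\int_{-\infty}^{E}\Omega'\,\delta\Omega\,d\zeta . \tag{18}
$$
At large $|\zeta|$ one has $\Omega\simeq\sqrt{q-\zeta}$, so $\Omega'\delta\Omega\simeq q/(4\zeta)$. Closing the contour in the upper half-plane shows that $B(\infty)=q$. The modes $b$ therefore add up to the coarse-grained field.

A uniform shift of $q$ translates the spectrum. The part of $B$ linear in $q$ is consequently $F(E)\,q$, where $F'=4(\gamma N''-\gamma'N')=8\gamma^2N'$. Using Eq. (13), one checks by differentiation that
$$
F(E)=4N\left(\gamma^2-E+\frac{\pi^2N^2}{3}\right)+\frac4\pi\arg w(-E), \tag{19}
$$
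with the argument continued from zero at $E=-\infty$. The function $F$ increases from 0 to 1, and $1-F\simeq E^{-3/2}/(6\pi)$ at large $E$.

**Hydrodynamic assumption.** We assume that Eq. (17) describes equilibrium fluctuations on scales $x\sim\tau$. In particular,
$$
h(0,\tau)-h(0,0)=\int dE\int_0^{-v(E)\tau}b(E,x)\big|_{\tau=0}\,dx+o(\sqrt\tau) \tag{20}
$$
in root mean square. This is the usual hydrodynamic projection [10], and the counterpart of the Toda theorem of Ref. [14]. We do not prove it.

## IV. Analytical results

### A. Exact bounds on the phase variance

This subsection does not use Eqs. (15)–(20).

Expand $h(0,\tau)=\sum_{p\ge1}h^{(p)}$ in Hermite polynomials of the initial noise, and write $\|A\|^2=\langle|A|^2\rangle$. Mehler's formula [15] gives $\langle h_1h_2\rangle=\sum_p\rho^p\|h^{(p)}\|^2$. The sum $\sum_p\|h^{(p)}\|^2$ is independent of time, and only $p=1$ is present at $\tau=0$. Therefore
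$$
W(\tau)=2\sum_{p\ge2}(\rho-\rho^p)\,\|h^{(p)}\|^2 . \tag{21}
$$

By translation invariance, the linear part of the Fourier mode $q_k(\tau)$ is $S_k(\tau)q_k(0)$, where $S_k=\frac12\langle q_k(\tau)q_k^*(0)\rangle$. Since $\rho\epsilon\le\rho-\rho^p\le\rho$ for $p\ge2$,
$$
2\rho\epsilon M\le W\le2\rho M,\qquad 
M(\tau)=\sum_{p\ge2}\|h^{(p)}\|^2=2\int\frac{dk}{2\pi}\,\frac{1-|S_k(\tau)|^2}{k^2}. \tag{22}
$$
We now show that $M$ grows at least linearly on time average.

Invariance of white noise makes the evolution of observables a unitary group $e^{-i\mathcal L\tau}$. Thus $S_k=\int e^{-i\omega\tau}d\mu_k(\omega)$ for a probability measure $\mu_k$. Equation (11) reads $\mathcal Lu_k=-kJ_k$. For nonreal $\zeta$, the function $u$ depends on the potential with exponentially decaying weight. The norms $\|u_k\|$ and $\|J_k\|$ therefore stay bounded at small $k$, uniformly in $L$.

Gaussian integration by parts identifies the overlaps with $q_k$, as $k\to0$, with twice the responses to a uniform shift of $q$. From Eqs. (12) and (14),
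$$
\langle u_kq_k^*\rangle\to-2\Omega',\qquad \langle J_kq_k^*\rangle\to4\Omega-8\zeta\Omega' .
$$
Their ratio $4\zeta-2\Omega/\Omega'$ is not constant, since otherwise $\Omega^2$ would be linear in $\zeta$. We fix two values of $\zeta$ at which the ratios differ. The resulting $2\times2$ matrix of overlaps has a bounded inverse for $|k|$ below some $k_0$.

For any real $\omega_0$, define
$$
\delta^2=\int\min\left[1,\tau^2(\omega-\omega_0)^2\right]d\mu_k(\omega).
$$
In $\langle[(\mathcal L-\omega_0)u_k]\,q_k^*\rangle$, split $q_k$ into its components with $|\omega-\omega_0|\le1/\tau$ and $|\omega-\omega_0|>1/\tau$. For the first component, move $\mathcal L-\omega_0$ onto $q_k$. The Cauchy-Schwarz inequality then gives
$$
\big|k\langle J_kq_k^*\rangle+\omega_0\langle u_kq_k^*\rangle\big|
\le\sqrt2\,\delta\left[\left(\tau^{-1}+|\omega_0|\right)\|u_k\|+|k|\,\|J_k\|\right]. \tag{23}
$$
Applying this at both values of $\zeta$ and inverting the matrix, we obtain
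$$
|k|+|\omega_0|\le C\delta\,(\tau^{-1}+|k|+|\omega_0|)
$$
with a numerical constant $C$. Hence $\delta\ge1/(2C)$ for every $\omega_0$, whenever $1/\tau\le|k|\le k_0$.

Define the time average $[A]_\tau=\tau^{-1}\int_0^\infty A(\tau')e^{-\tau'/\tau}d\tau'$. In that range of $k$,
$$
\left[1-|S_k|^2\right]_\tau=\iint\frac{\tau^2(\omega-\omega')^2}{1+\tau^2(\omega-\omega')^2}\,d\mu_k(\omega)\,d\mu_k(\omega')\ge\frac1{8C^2}.
$$
Inserting this in Eq. (22) yields
$$
[W]_\tau\ge\frac{\rho\epsilon}{2\pi C^2}\left(\tau-k_0^{-1}\right). \tag{24}
$$
So $W$ cannot grow as $\tau^{2/3}$, or as any power smaller than one, for any $0<\eta<1$.

### B. Evaluation of the coherence factor

We now use Eq. (20). It applies to each condensate separately, because each is in equilibrium. Equation (21) is a bounded quadratic form, so the error in Eq. (20) changes $W$ by $o(\tau)$. No assumption on the nonequilibrium pair is needed.

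Let a hat denote removal of the part linear in $q$, so that $\hat B=B-Fq$. Define $E_x$ by $v(E_x)=-x/\tau$. At a point $x<0$, the modes that enter Eq. (20) are those with $E<E_x$, and they contribute $-B(E_x,x)$. At $x>0$ the remaining modes enter and contribute $q-B(E_x,x)$. In both cases the nonlinear part is $-\hat B$. Thus
$$
\sum_{p\ge2}h^{(p)}=-\int dx\,\hat B(E_x,x)+o(\sqrt\tau).
$$

Denote by $\langle\!\langle\cdot\,,\cdot\rangle\!\rangle$ the covariance per unit length of spatial integrals in the initial state. With $|dx|=\tau|v'|\,dE$, Eq. (21) gives $W/\tau\to R$, where
$$
R=2\int dE\,|v'|\left[\rho\,\langle\!\langle\hat B_1,\hat B_1\rangle\!\rangle-\langle\!\langle\hat B_1,\hat B_2\rangle\!\rangle\right]. \tag{25}
$$
Together with Eq. (10), this is Eq. (4), with $\Gamma=\ell R/(2\lambda_Tt_*)$.

Modes with different velocities are uncorrelated in one condensate, since otherwise Eq. (17) would not preserve equilibrium. Hence $\langle\!\langle B,B\rangle\!\rangle=\langle\!\langle B,q\rangle\!\rangle=2F$, and $\langle\!\langle\hat B,\hat B\rangle\!\rangle=2F(1-F)$. Equation (22) then gives, for all $\eta$,
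$$
2\rho\epsilon K\le R\le2\rho K,\qquad K=2\int dE\,|v'|\,F(1-F)\approx8.4 . \tag{26}
$$
The value of $K$ is a hand quadrature. At $E=-3,-2,\dots,4$, the integrand $|v'|F(1-F)$ equals $0.05$, $0.57$, $1.40$, $0.84$, $0.37$, $0.19$, $0.11$, $0.08$. The tail $E>4.5$ adds $0.60$.

The same representation supports the Gaussian step in Eq. (2). The phase increment is an integral of weakly dependent terms over a length of order $\tau$. Its $p$th cumulant is thus of order $(\ell/\lambda_T)^{p/2}\tau$. At $\Gamma t\sim1$, the cumulants beyond the second vanish as $\ell/\lambda_T\to0$.

### C. Nearly identical condensates

One might expect $R\propto\epsilon$ at small $\epsilon$, as in the lower bound of Eq. (26). This fails because the first term in Eq. (18) counts levels, and a count is a discontinuous function of the potential.

Write $D[A]=\langle\!\langle A_1-A_2,A_1-A_2\rangle\!\rangle$. Equation (25) becomes
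$$
R=\int dE\,|v'|\,D[\hat B(E)]-2\epsilon K . \tag{27}
$$

**The level count.** The functional derivative of the number of levels below $E$ with respect to $q(0)$ is $-\nu(E)$, where $\nu(E)=\sum_jf_j(0)^2\delta(E-E_j)$. Gaussian interpolation [15] gives the exact relation
$$
\partial_\epsilon\langle\!\langle\delta N_1(E_1),\delta N_2(E_2)\rangle\!\rangle=-2\langle\nu_1(E_1)\nu_2(E_2)\rangle . \tag{28}
$$
At real energy, $\nu=\delta(u+\tilde u)$. Here $\tilde u$ is the independent mirror image of $u$, constructed from the half-line $x>0$. The average in Eq. (28) therefore equals $\iint P(u_1,u_2)P(-u_1,-u_2)\,du_1du_2$, where $P$ is the stationary density of the two Riccati equations (11).

To find its leading behavior at small $\epsilon$, put $E_{1,2}=E\mp\sqrt\epsilon\,\Delta/2$, $s=(u_1+u_2)/2$ and $y=(u_1-u_2)/\sqrt\epsilon$. Then, exactly,
$$
s_x=q_s-E-s^2-\tfrac14\epsilon y^2,\qquad y_x=-2sy+\Delta+q_a . \tag{29}
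$$
The noises $q_s=(q_1+q_2)/2$ and $q_a=(q_1-q_2)/\sqrt\epsilon$ are independent and white, with strengths $2-\epsilon$ and $4$.

As $\epsilon\to0$, $s$ becomes $\partial_x\ln\chi$ for a single potential, and
$$
y(0)=\chi(0)^{-2}\int_{-\infty}^0(\Delta+q_a)\chi^2\,dx .
$$
The integral converges because $\gamma>0$. In the new variables,
$$
\nu_1\nu_2=\epsilon^{-1/2}\,\delta(s+\tilde s)\,\delta(y+\tilde y).
$$

The first delta function equals $\sum_jf_j(0)^2\delta(E-E_j)$. On its support the two half-line solutions join into $f_j$, so $y+\tilde y=f_j(0)^{-2}\int(\Delta+q_a)f_j^2\,dx$. The last integral is Gaussian, with mean $\Delta$ and variance $4I_j$, where
$$
I_j=\int f_j^4\,dx
$$
is the inverse participation ratio. Averaging over $q_a$ and using translation invariance, we obtain
$$
\langle\nu_1(E_1)\nu_2(E_2)\rangle\simeq N'(E)\,\big\langle I\,g_{4\epsilon I}(E_1-E_2)\big\rangle_E . \tag{30}
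$$
Here $g_a$ is the centered Gaussian density of variance $a$, and $\langle\cdot\rangle_E$ averages over levels at energy $E$. Equation (30) is of order $\epsilon^{-1/2}$ and comes from one level seen in both condensates. Pairs of distinct localized levels give only a bounded contribution, as in Ref. [22].

Setting $E_1=E_2$ and integrating Eq. (28) over $\epsilon$ gives
$$
D[\delta N(E)]\simeq\sqrt{8\epsilon/\pi}\;N'(E)\,\langle\sqrt I\rangle_E . \tag{31}
$$
This can be checked directly. A level is displaced between the two condensates by a Gaussian amount $\delta E$ of variance $4\epsilon I$. The displacements that cross $E$ are rare and distant from each other, and they have density $N'\langle|\delta E|\rangle$. That density is exactly Eq. (31).

**The remaining term.** The inequality $1-\rho^p\le p\epsilon$ implies $D[A]\le4\epsilon\,\|\delta A/\delta q(0)\|^2$. The functional derivative of $\int\delta\hat\Omega(\zeta)\,dx$ is $G-\langle G\rangle$, where $G$ is the diagonal Green function of $H$. This fluctuation, like $\delta\hat\Omega$ itself, decays as $|\zeta|^{-5/4}$ by second-order perturbation theory.

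We may therefore move the contour in the hatted Eq. (18) to the ray $\zeta=E+i\kappa$, $\kappa>0$. The square root of $D$ for the contour term is at most
$$
\frac{8\sqrt\epsilon}{\pi}\int_0^\infty|\Omega'|\;\|G-\langle G\rangle\|\,d\kappa .
$$
At large $\kappa$ the integrand decays as $\kappa^{-7/4}$. At small $\kappa$ the localized levels give $\langle|G|^2\rangle\simeq\pi N'\langle I\rangle_E/\kappa$. The integral converges at both ends, so this term has $D=O(\epsilon)$. Removing the linear part of $\delta N$ also changes $D$ only by $O(\epsilon)$. Hence
$$
D[\hat B]\simeq16\gamma^2D[\delta N].
$$

The integral over $E$ in Eq. (27) does not spoil this estimate. For $E\to+\infty$, weak-disorder scaling gives $\gamma\sim I\sim1/E$, $N'\sim E^{-1/2}$ and $v'\to-12$. The counting and contour terms are then $O(\sqrt\epsilon\,E^{-3})$ and $O(\epsilon E^{-3/2})$, respectively. For $E\to-\infty$, both are suppressed by the exponential tail of $N'$.

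Since $16\gamma^2N'=2F'$, we arrive at
$$
R\simeq4\sqrt{\frac{2\epsilon}{\pi}}\,\mathcal A,\qquad 
\mathcal A=8\int_{-\infty}^\infty dE\,\gamma^2N'\,|v'|\,\langle\sqrt I\rangle_E . \tag{32}
$$
With $\epsilon\simeq2\eta$, this is Eq. (5). The limit $\tau\to\infty$ is taken before $\eta\to0$.

We have no closed form for $\langle\sqrt I\rangle_E$. Replacing $I$ by its deep-soliton value $\gamma/3$ gives $\mathcal A\approx3$, which is only an estimate.

### D. Correlation function

Equation (30) also fixes the spatial structure of the dephasing at small $\eta$. We differentiate Eq. (28) in both energies and use $\partial_\epsilon g_{4\epsilon I}=2Ig''_{4\epsilon I}$. At $\epsilon=0$ the singular part of the level-density covariance is $N'\delta(E_1-E_2)$. Integration over $\epsilon$ therefore gives
$$
\langle\!\langle\delta N_1'(E_1),\delta N_2'(E_2)\rangle\!\rangle\simeq N'\,\langle g_{4\epsilon I}(E_1-E_2)\rangle_E
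$$
for $|E_1-E_2|\sim\sqrt\epsilon$.

By Eq. (17), each mode acquires the factor $e^{-ikv(E)\tau}$. At fixed $\sqrt\epsilon\,k\tau$, only this fine structure in energy contributes to the interwell correlation. The term $\delta\gamma$ in $b$ is the logarithmic potential of $\delta N'$, so on this scale it is smaller by a factor $\sqrt\epsilon$. Consequently,
$$
\tfrac12\langle q_{1k}(\tau)q_{2k}^*(\tau)\rangle\simeq\int dF(E)\,\big\langle\exp(-2\epsilon I\,v'^2k^2\tau^2)\big\rangle_E . \tag{33}
$$

This has a simple meaning. Each quasiparticle has a twin in the other condensate, with an eigenvalue shifted by $\delta E\propto\sqrt\eta$. The twins move at different velocities. In physical units their separation is
$$
d=v'(E)\,\delta E\;\ell\,t/t_* .
$$
Let an overbar denote the average over $dF(E)$, $I$ and $\delta E$. In physical units, Eq. (33) gives the temperature of the antisymmetric mode with wave number $k$:
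$$
T_k(t)\simeq T\left(1-\overline{\cos kd}\right). \tag{34}
$$
The relaxation rate is proportional to $\sqrt\eta\,|k|$, and the relaxation is not exponential in time. This replaces the exponential relaxation at a rate proportional to $|k|^{3/2}$ used in Refs. [2,6].

The autocorrelation of the interwell coherence is $n^2e^{-\Phi}$, with $\Phi=\frac12\langle[\theta(z)-\theta(0)]^2\rangle$. We use the identity
$$
\int\frac{dk}{\pi k^2}(1-\cos kz)(1-\cos kd)=\min(|z|,|d|)
$$
to obtain, at leading order in $\eta$,
$$
\Phi(z,t)\simeq\frac2{\lambda_T}\,\overline{\min(|z|,|d|)},\qquad 
\Gamma t=\frac{\overline{|d|}}{\lambda_T}. \tag{35}
$$
The second relation reproduces Eq. (32). Coherence is lost once twins have drifted apart by about $\lambda_T$. The region with the equilibrated value $\Phi=2|z|/\lambda_T$ grows as $\sqrt\eta\,t$, in place of $t^{2/3}$.

### E. Comparison to simulations and experiment

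A representative case in Ref. [2] is $^{87}$Rb with $n=50\,\mu{\rm m}^{-1}$, $T_+=70$ nK, $\eta=0.1$ and radial frequency $\omega_r=2\pi\times3$ kHz. Then $\lambda_T\approx14.5\,\mu$m, $\xi\approx0.27\,\mu$m and $1/\Gamma\approx(0.77\ {\rm s})/R$.

Equation (26) places $1/\Gamma$ between $0.06$ and $0.31$ s, with no adjustable parameter. The estimate $\mathcal A\approx3$ gives about $0.2$ s. The fit of Ref. [2] gives $t_0\approx0.14$ s.

Those runs are not deep in the asymptotic regime, since $\xi/\ell\approx1/3$ and $\overline{|d|}$ becomes a sizable fraction of $L$. We do not claim to reproduce their fitted exponent. They also showed no dependence on $\omega_r$, whereas Eq. (4) predicts a weak one: a 20% increase of $\Gamma$ when $\omega_r$ is tripled.

At the largest values of $n/T_+$, Ref. [2] found a stretching exponent above $0.7$ and a decay time proportional to $\lambda_T^{1.67}b^{0.33}$. This was treated as an artifact, because the length $b$ depended on the grid. The exponents are those of Eq. (4). This suggests that the low-temperature regime was being approached, although a continuum theory cannot account for the grid dependence.

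Our results do not apply directly to the experiments of Refs. [1,9]. These also involve the harmonic dephasing of Refs. [3,4], finite wave numbers, or corrections to integrability.

## V. Conclusion

We have analyzed the dephasing of two split quasicondensates in the low-temperature limit of the integrable classical-field model. Conservation laws force the time-averaged relative phase variance to grow at least linearly, which excludes the subexponential law at long times. Under the standard hydrodynamic assumption for one condensate in equilibrium, the coherence decays exponentially. For nearly identical condensates,
$$
\Gamma\simeq\frac{\mathcal A}{2^{1/3}}\sqrt{\frac{\eta}{\pi}}\;\frac{\hbar}{m\,\xi^{1/3}\lambda_T^{5/3}} .
$$
The mechanism is the ballistic separation of twin quasiparticles. The most direct test would be to vary the splitting noise: reducing $\eta$ by a factor of four should double the dephasing time.
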